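\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\sG}{\mathscr G}
\newcommand{\sB}{\mathscr B}\newcommand{\sC}{\mathscr C}
\newcommand{\sH}{\mathscr H}
\newcommand{\sS}{\mathsf S}\newcommand{\sT}{\mathsf T}\newcommand{\sP}{\mathsf P}
\newcommand{\cc}{\mathfrak c}\newcommand{\Z}{\mathbb Z}\newcommand{\e}{{\rm e}}
\newcommand{\one}{\mathbf 1}\newcommand{\ts}{\tilde\sigma}
\newcommand{\kk}{\rangle\!\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}\DeclareMathOperator{\Rep}{Rep}

\title{Crosscap States for Arbitrary Modular Invariants}
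\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the crosscap state of every parity symmetry that preserves a
rational chiral algebra, for any consistent modular invariant and whether
or not the parity is involutive. The state is a weighted sum of D-brane
boundary states. For a maximal chiral algebra we list all such parities,
evaluate the weights in closed form, and find the exact condition for an
involutive parity to exist. This classifies the orientifolds of unitary
bosonic rational conformal field theories. As applications we exhibit a
parity invariant non-abelian orbifold that has no orientifold, and we
compute the B-type crosscaps of $SU(2n+1)$ at all levels.
\end{abstract}

\section{Introduction}

In open string vacua with a compact internal space, the tensions and
charges of D-branes are balanced by those of orientifold planes. When the
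internal theory is a rational conformal field theory (RCFT), the latter are
read off from the crosscap state of the parity that is gauged. One would
therefore like to know which parities a given RCFT has, and what their
crosscap states are.

Explicit answers are available when everything is generated by simple
currents. For the charge conjugation invariant they are the state of
Pradisi, Sagnotti and Stanev (PSS) \cite{PSS} and its simple current images
\cite{HSS}. Simple current invariants were treated in \cite{FHSSW}.
Brunner and Hori \cite{BH} derived the crosscaps of these abelian orbifolds
as averages over the orbifold group, and included parities that are not
involutive. They also considered parities twisted by an automorphism of the
chiral algebra. They solved that problem when an abelian orbifold is mirror
to the original model, and left the general case open. Twisted crosscaps of
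simple current extensions were studied further in \cite{HuSc}, and some
exceptional invariants were handled individually in \cite{ScSo,SoSc}.

The most general result so far is that of Fuchs, Runkel and Schweigert
\cite{FRS2}. They construct an unoriented RCFT from any Frobenius algebra
with a reversion, which describes an involutive parity, and they prove the
channel dualities. Their crosscap coefficients are expressed through the
fusing and braiding matrices, the structure constants of the algebra and
the reversion. Reversions are found by a finite search, and symmetry of the
torus partition function is a necessary condition for one to exist. Recent
work has gone in other directions, namely non-invertible lines on the
crosscap of the charge conjugation theory \cite{HKKL} and orientation
reversal in the associated three-dimensional theory \cite{OT}.

Our aim is to remove the restriction to simple currents from \cite{BH} and
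the restriction to involutive parities from \cite{FRS2}, and to replace the
search for orientifolds by a classification with closed formulae.

In Section~\ref{sec:gen} we show that, for any modular invariant and any
parity $P$ that preserves the chiral algebra,
\begin{equation}\label{intro}
|\sC_P\rangle=\e^{\pi i\cc/4}\,S_{00}\,\e^{-\pi iL_0}
\sum_{\alpha}w_\alpha\,|\sB_\alpha\rangle_{P^2}.
\end{equation}
The sum is over the elementary branes invariant under $P^2$, and $w_\alpha$
is the quantum trace of the parity on the strings between $\alpha$ and its
image. We do not assume that a crosscap state exists. We prove that
(\ref{intro}) reproduces the M\"obius strip and Klein bottle traces.

In Section~\ref{sec:max} the chiral algebra is taken to be maximal, which
is no restriction for involutive parities. The branes are then the twisted
sectors of a crossed braided category, and the weight of a brane is its
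dimension divided by the square of its twist. We obtain the complete list
of parities, a formula of PSS type for all their crosscaps, and a
cohomology class that vanishes exactly when an orientifold exists. This
includes the twisted parities of \cite{BH} for every automorphism.

The last two sections contain examples. Section~\ref{sec:nogo} describes a
parity invariant RCFT with no involutive parity, so that a symmetric
partition function does not suffice for an orientifold. In
Section~\ref{sec:B} we recover the B-parities of the rational $U(1)$ model
and find those of $SU(2n+1)_k$. The longer computations are in the
appendices. All theories are unitary and bosonic. Parities whose square
moves a holomorphic field are covered by Section~\ref{sec:gen} if they
preserve a rational subalgebra, but we do not classify them.

\section{Crosscaps from D-branes}\label{sec:gen}

Let $\cA$ be a rational chiral algebra of central charge $\cc$, and let
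$\cC$ be its unitary modular category of representations. The irreducible
representation $i$ has space $\sH_i$, weight $h_i$, twist
$\theta_i=\e^{2\pi ih_i}$ and dimension $d_i$. We write $UV$ for the tensor
product, $c_{U,V}$ for the braiding and $b_{U,V}=c_{V,U}^{-1}$ for the
reversed braiding. The quantum trace is $\Tr$ and the trace on a
multiplicity space is $\tr$. Further conventions are in
Appendix~\ref{app:conv}.

The channel dualities, in the form used in \cite{BH}, are
\begin{align}
\Tr_{\cH_{\alpha\beta}}g\,\e^{2\pi i\tau H_o}
&={}_g\langle\sB_\alpha|\e^{-\frac{\pi i}{\tau}H_c}|\sB_\beta\rangle_g,
\label{BB}\\
\Tr_{\cH_{\alpha,P\alpha}}P\,\e^{2\pi i\tau H_o}
&={}_{P^2}\langle\sB_\alpha|\e^{-\frac{\pi i}{4\tau}H_c}|\sC_P\rangle,
\label{BC}\\
\Tr_{\cH}P\,\e^{2\pi i\tau H_c}
&=\langle\sC_P|\e^{-\frac{\pi i}{2\tau}H_c}|\sC_P\rangle .
\label{CC}
\end{align}
Here the traces are over Hilbert spaces, $g$ is an internal symmetry, and
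the coefficients of each character must agree separately. Equation
(\ref{BB}) belongs to the oriented theory. Our task is to solve the other
two.

\subsubsection*{\it The Oriented Theory}

An oriented RCFT with symmetry $\cA\otimes\cA$ is specified by its
symmetry-preserving branes, which form an indecomposable module category
$\cM$ over $\cC$ \cite{FRS1}. This includes non-abelian and non-invertible
orbifolds and the exceptional invariants. The strings between elementary
branes $\alpha,\beta$ form the representation $A_{\alpha\beta}$ defined by
$\Hom(U,A_{\alpha\beta})=\Hom_\cM(U\beta,\alpha)$. Composition makes
$A=\bigoplus A_{\alpha\beta}$ an algebra with unit $\sum e_\alpha$. The
product of $u:U\to A$ and $v:V\to A$ is written $u\cdot v:UV\to A$.
We use three known facts.

\medskip\noindent
(O1) The $e_\alpha$ are a basis of $\Hom(\one,A)$. Decomposing $\bar k\alpha$
into elementary branes gives bases $v_s$ of $\Hom(k,A_{\alpha\beta})$ and
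$v^s$ of $\Hom(\bar k,A_{\beta\alpha})$ such that
\begin{equation}\label{dual}
(v^s\!\cdot v_t)\coev_k=\delta^s_t\,e_\beta,\quad
(v_t\cdot v^s)\coev_{\bar k}=\delta^s_t\,\frac{d_\beta}{d_\alpha}e_\alpha,\quad
\sum_{\beta,s}v_s\cdot v^s=e_\alpha\ev_k .
\end{equation}
The numbers $d_\alpha>0$ are the module dimensions \cite{Sch}, and
$d_\alpha^2$ is proportional to $\dim A_{\alpha\alpha}$.

\medskip\noindent
(O2) The multiplicity space $Z_{ij}$ of $\sH_i\otimes\sH_j$ in $\cH$ consists
of the morphisms $\phi:ij\to A$ that are local with respect to all boundary
fields $u$,
\begin{equation}\label{local}
u\cdot\phi=(\phi\cdot u)\,c_2c_1^{-1}.
\end{equation}
Here $c_1$ and $c_2$ braid the first two and the last two of three factors.
The resulting map $\bigoplus Z_{ij}\otimes ij\to\bigoplus A_{\alpha\alpha}$
is an isomorphism \cite{FRS1,KR}.

\medskip\noindent
(O3) A symmetry commuting with $\cA\otimes\cA$ is an automorphism $g$ of
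$A$. It is trivial if it multiplies $A_{\alpha\beta}$ by
$\lambda_\alpha/\lambda_\beta$. The $g$-invariant branes have twisted
boundary states $|\sB_\alpha\rangle_g=\sum B_{\alpha,ip}|\sB,ip\kk$, where
$p$ is a multiplicity label. The matrix $B$ is square and invertible, and
(\ref{BB}) holds \cite{FFRS,Shi}:
\begin{equation}\label{ann}
n^k_{\alpha\beta}:=\tr\bigl(g\,|\Hom(k,A_{\alpha\beta})\bigr)
=\sum_{i,p}B^*_{\alpha,ip}B_{\beta,ip}S_{ki}.
\end{equation}

\subsection{Parity Symmetries}

A parity that preserves $\cA$ acts on open strings as
$P=\e^{\pi iL_0}\sigma$. Here $\sigma$ is a unitary morphism $A\to A$ that
permutes the units, $\sigma e_\alpha=e_{P\alpha}$, and reverses the product:
\begin{equation}\label{anti}
\sigma(u\cdot v)=(\sigma v\cdot\sigma u)\,b_{U,V}.
\end{equation}
It maps $A_{\alpha\beta}$ to $A_{P\beta,P\alpha}$, so that
$d_{P\alpha}=d_\alpha$. Two choices of $\sigma$ are identified if they differ
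by a trivial symmetry. The square of the parity is the automorphism
\begin{equation}
g=\sigma^2\theta ,
\end{equation}
and $P$ is involutive if $g$ is trivial. The reversions of \cite{FRS2} are the
case $g=1$. Nothing is lost by defining parities on open strings.
Isomorphisms between closed string algebras correspond bijectively to Morita
equivalences between open string algebras \cite{DKR}, and we apply this to
$A$ and its opposite.

A bulk field is a morphism $\phi$ composed with two chiral vertex operators.
Conjugation by $\e^{\pi iL_0}$ rotates each of them by $\pi$ and exchanges
their order. Thus $P$ swaps left and right movers and acts on the
multiplicity spaces by
\begin{equation}\label{K}
\cK:Z_{ij}\to Z_{ji},\qquad \cK\phi=\theta_j\,\sigma\phi\,c_{j,i}.
\end{equation}
To see that $\cK\phi$ is local, apply $\sigma$ to (\ref{local}). This gives
$u\cdot\sigma\phi=(\sigma\phi\cdot u)c_2^{-1}c_1$, and one then uses
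$c_2^{-1}c_1c_2=c_1c_2c_1^{-1}$. Since $\theta_i=\theta_j$ when
$Z_{ij}\neq0$, we have $\cK^2=g$.

For a $g$-invariant brane $\alpha$, define
\begin{equation}\label{defs}
\mu_\alpha^l=\tr\bigl(\sigma\,|\Hom(l,A_{\alpha,P\alpha})\bigr),\qquad
w_\alpha=\sum_l d_l\,\mu^l_\alpha,\qquad
K_j=\tr(\cK\,|Z_{jj}).
\end{equation}
The left-hand sides of (\ref{BC}) and (\ref{CC}) are then
$\sum_l\e^{\pi ih_l}\mu^l_\alpha\,\widehat\chi_l(\tau)$ and
$\sum_jK_j\chi_j(2\tau)$.

\subsection{The Crosscap State}

The construction rests on two identities, which are proved in
Appendix~\ref{app:traces}.

\medskip\noindent{\bf M\"obius Identity.}
\begin{equation}\label{MI}
S_{00}\sum_\beta n^k_{\alpha\beta}\,w_\beta
=\theta_k^{-2}\sum_l S^*_{kl}\,\mu^l_\alpha .
\end{equation}
{\bf Klein Bottle Identity.}
\begin{equation}\label{KI}
\sum_jS_{lj}\,\theta_j^2K_j=S_{00}\sum_\alpha w_\alpha^*\,\mu_\alpha^l .
\end{equation}

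Consider now the state (\ref{intro}). Its coefficients with respect to the
crosscap Ishibashi states are
\begin{equation}\label{Gamma}
\Gamma_{ip}=\e^{\pi i\cc/4}S_{00}\,\e^{-\pi ih_i}\sum_\beta w_\beta B_{\beta,ip}.
\end{equation}
The $P$-matrix can be written as
$P_{li}=\e^{-\pi i\cc/4}\e^{\pi i(h_l+h_i)}\sum_kS_{lk}\theta_k^2S_{ki}$.
By (\ref{ann}) and (\ref{MI}), the coefficient of $\widehat\chi_l$ on the
right of (\ref{BC}) is therefore
\[
\sum_{i,p}B^*_{\alpha,ip}\Gamma_{ip}P_{li}
=\e^{\pi ih_l}S_{00}\sum_{k,\beta}S_{lk}\theta_k^2\,n^k_{\alpha\beta}w_\beta
=\e^{\pi ih_l}\mu_\alpha^l .
\]
This proves (\ref{BC}). The matrices $B$ and $P$ are invertible, so there is
no other solution. Using (\ref{KI}) as well, the coefficient of $\chi_j$ on
the right of (\ref{CC}) is
\[
\sum_{i,p}|\Gamma_{ip}|^2S_{ji}
=S_{00}^2\sum_{\alpha,\beta}w_\alpha^*n^j_{\alpha\beta}w_\beta
=S_{00}\,\theta_j^{-2}\sum_{l,\alpha}S^*_{jl}\,w_\alpha^*\mu^l_\alpha=K_j .
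\]
This proves (\ref{CC}).

\subsubsection*{\it Summary}

{\bf Theorem 1.} {\it Let $P$ be a parity that preserves $\cA$, in any RCFT
with symmetry $\cA\otimes\cA$. The state (\ref{intro}), with the weights
(\ref{defs}), is the unique combination of $P^2$-twisted crosscap Ishibashi
states that obeys (\ref{BC}) for all $P^2$-invariant branes. It also obeys
(\ref{CC}).}

\medskip\noindent{\bf Remark 1.}
The identification of $P^2\alpha$ with $\alpha$ may be changed by a phase
$\lambda_\alpha$. This multiplies $n^k_{\alpha\beta}$ by
$\lambda_\alpha/\lambda_\beta$, the boundary state by $\lambda_\alpha^{-1}$,
and both $\mu_\alpha^l$ and $w_\alpha$ by $\lambda_\alpha$. All the equations
above keep their form.

\medskip\noindent{\bf Remark 2.}
Suppose that $P$ is involutive, so that $g=\lambda_\alpha/\lambda_\beta$.
Since $g$ commutes with $\sigma$, we can normalize
$\lambda_\alpha\lambda_{P\alpha}=1$. After rephasing by
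$\lambda_\alpha^{-1}$ the boundary states are the untwisted ones and $P$
squares to one on $\cH_{\alpha,P\alpha}$. The M\"obius and Klein bottle
coefficients are then traces of involutions. Hence they are integers,
bounded by the corresponding multiplicities and congruent to them mod 2.

\section{Maximal Chiral Algebras}\label{sec:max}

We now assume that $\cA\otimes\cA$ contains all holomorphic and
antiholomorphic fields. The theory is then specified by a braided
autoequivalence $F$ of $\cC$, its spectrum is
$\bigoplus_i\sH_i\otimes\sH_{F(\bar\imath)}$, and $\cM$ is the invertible
module category attached to $F$ \cite{MS,DNO,ENO}. The group of simple
currents is denoted by $\sG$.

Every involutive parity of an RCFT is of the kind studied here. Indeed, we
may take $\cA$ to be the algebra of all holomorphic fields and use the parity
itself to identify it with the antiholomorphic one. In the same way, a
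parity of the charge conjugation theory twisted by an automorphism $\omega$
becomes an ordinary parity of the theory with $F=\omega_*$.

\subsubsection*{\it Twisted Sectors}

The following facts are taken from \cite{ENO,Kir,BBCW,CGPW,Des}.

\medskip\noindent
(E1) For a suitable multiple $N$ of the order of $F$ there is a unitary
$\Z_N$-crossed braided category $\cE=\bigoplus_r\cC_r$ with $\cC_0=\cC$ and
$\cC_1=\cM$, on which the generator acts by an extension of $F$. (The
obstruction in $H^3$ is killed by enlarging $N$, and $H^4(\Z_N,U(1))=0$.)
For $X\in\cC_r$ the braiding is a map $XY\to F^r(Y)X$, and $F^r(X)\cong X$.
In particular $c_{U,Y}:UY\to YU$ is defined for $U\in\cC$ and all $Y$.

\medskip\noindent
(E2) The equivariantization $\cD$ of $\cE$ is modular. A simple object $Y$
fixed by $F$ has $N$ lifts to $\cD$, and we choose one. The lift provides a
phase $\theta_Y$ and a braiding $c_{X,Y}:XY\to YX$ that is natural in
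$X\in\cE$. For two such objects put
\begin{equation}
\sS_{XY}=S_{00}\Tr(b_{Y,X}b_{X,Y}),\qquad \sT_Y=\e^{-2\pi i\cc/24}\theta_Y .
\end{equation}
The block of $\sS$ between the simple objects of $\cC_1$ and the $F$-fixed
simple objects of any one $\cC_r$ is a unitary matrix.

\medskip\noindent
(E3) The $\cC$-module functors $\cC_r\to\cC_s$ are the right multiplications
by objects of $\cC_{s-r}$. The sector $\cC_r$ contains an invertible object
if and only if $F^r\cong1$. Left multiplication by $z\in\sG$, with module
structure $c_{U,z}$, identifies $\sG$ with the group of symmetries in (O3).

\medskip
When $F$ comes from an automorphism of $\cA$ of finite order, $\cC_r$ may be
thought of as a category of twisted representations. We do not need $F$ to
arise in this way.

\subsection{The List of Parities}

The branes are the simple objects $\alpha$ of $\cC_1$, and
$A_{\alpha\beta}=\alpha\bar\beta$. Let $A'$ be the corresponding algebra of
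$\cC_{-1}$, with components $\bar\beta\alpha$. Rotating the first factor to
the last place defines maps
\begin{equation}\label{rot}
\rho_\alpha:\Hom(U,\alpha\bar\beta)\to\Hom(U,\bar\beta\alpha).
\end{equation}
In Appendix~\ref{app:crossed} we check that they form an isomorphism
$A\to A'$ of objects which obeys (\ref{anti}). Any parity is therefore
(\ref{rot}) followed by an algebra isomorphism $A'\to A$. Up to trivial
symmetries, the latter is an isomorphism class of module equivalences
$\cC_{-1}\to\cC_1$. By (E3) it is right multiplication by a unique invertible
object $x\in\cC_2$. We thus find parities
\begin{equation}
P_x:\ \alpha\mapsto\bar\alpha x ,
\end{equation}
and there are no others. They exist exactly when $F^2\cong1$, and in that
case $\sG$ acts freely and transitively on the labels $x$.

The square of $P_x$ is computed in Appendix~\ref{app:crossed}. It is the
module functor $\alpha\mapsto\bar x\alpha x$, with module structure
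$c_{U,\bar x}$. The crossed braiding $\alpha x\to F(x)\alpha$ is natural in
$\alpha$, and by the hexagon identity it is compatible with this structure.
Hence $P_x^2$ is the simple current symmetry
\begin{equation}\label{square}
z(x)=\bar x\,F(x)\in\sG .
\end{equation}
Since $F^2(x)\cong x$, we have $zF(z)=1$. Replacing $x$ by $xy$ with
$y\in\sG$ multiplies $z$ by $\bar yF(y)$. The class
\begin{equation}\label{obs}
o(F)=[z(x)]\in\frac{\{z\in\sG:\ zF(z)=1\}}{\{\bar yF(y):\ y\in\sG\}}
\cong H^3(\Z_2,\sG)
\end{equation}
is therefore independent of $x$. It vanishes if and only if some $P_x$ is
involutive. It lies in the same group as the obstruction of \cite{ENO} to an
action of $\Z_2$ on $\cC$, and it is always zero when $|\sG|$ is odd.

\subsection{The Crosscap Coefficients}

Every brane is invariant under $P_x^2$, because the braiding
$c_{\bar x,\alpha}$ identifies $\bar x\alpha x$ with $\alpha$. By Remark~1 we
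may use this identification in Theorem~1. Appendix~\ref{app:crossed} shows
that
\begin{equation}\label{wB}
w_\alpha=d_\alpha\theta_\alpha^{-2},\qquad
B_{\alpha i}=\frac{\sS_{\alpha,\bar xi}}{\sqrt{S_{0i}}},
\end{equation}
where $i$ runs over the representations for which $\bar xi$ is fixed by $F$.
Since $S_{00}d_\alpha=\sS_{0\alpha}$, equation (\ref{Gamma}) becomes
\begin{equation}\label{Gx}
\Gamma^x_i=\frac{\e^{\pi i\cc/4-\pi ih_i}}{\sqrt{S_{0i}}}
\sum_{\alpha\in\cC_1}\sS_{0\alpha}\,\theta_\alpha^{-2}\,\sS_{\alpha,\bar xi}.
\end{equation}

For an involutive parity it is more natural to use untwisted boundary states.
In this case $x$ has a lift to $\cD$. Let
$M_\alpha=\sS^*_{x\alpha}/\sS_{0\alpha}$ be its monodromy with $\alpha$, so
that $\sS_{\alpha,\bar xi}=M_\alpha\sS_{\alpha i}$. We rephase by
$\lambda_\alpha=\theta_x^{-1/2}M_\alpha$. This makes $g=1$, and it makes $P$
an involution on $\cH_{\alpha,P\alpha}$ (Appendix~\ref{app:crossed}).
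Absorbing a constant phase into the Ishibashi states, we obtain
\begin{equation}\label{PSS}
B_{\alpha i}=\frac{\sS_{\alpha i}}{\sqrt{S_{0i}}},\qquad
\Gamma_i^x=\pm\frac{\sP_{xi}}{\sqrt{S_{0i}}},\qquad
\sP_{xi}=\sT_x^{-1/2}\sum_{\alpha\in\cC_1}
\sS^*_{x\alpha}\,\sT_\alpha^{-2}\,\sS_{\alpha i}\;T_i^{-1/2},
\end{equation}
for $F(i)=i$. The sign is the usual overall sign of a crosscap. For $F=1$ we
have $\sP=T^{-1/2}S^{-1}T^{-2}ST^{-1/2}=P$, and (\ref{PSS}) reduces to the
states of \cite{PSS,HSS}.

\subsubsection*{\it Summary}

{\bf Theorem 2.} {\it Consider the RCFT with maximal chiral algebra $\cA$
defined by $F$.
\begin{itemize}
\item[(a)] Parities that preserve $\cA$ exist if and only if $F^2\cong1$.
There are then exactly $|\sG|$ of them, one for each invertible $x\in\cC_2$.
\item[(b)] The square of $P_x$ is the simple current symmetry $\bar xF(x)$.
The number of involutive parities is $|\sG^F|$ if $o(F)=0$, and zero
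otherwise. Here $\sG^F$ is the subgroup fixed by $F$.
\item[(c)] The crosscap coefficients of $P_x$ are (\ref{Gx}). For involutive
$P_x$ they take the form (\ref{PSS}).
\end{itemize}}

\noindent{\bf Remark 3.}
The only input to (\ref{Gx}) is the action of $x$ together with the modular
data of $\cD$. No fusing matrices or boundary structure constants appear.

\medskip\noindent{\bf Remark 4.}
Suppose that $F$ is induced by an automorphism of $\cA$ of order two. Then
$\cA$ is a simple current extension of its fixed subalgebra, and involutive
crosscaps can also be reached by applying \cite{FHSSW,HuSc} to that
subalgebra. Exceptional automorphism invariants do not in general have such
a description.

\section{A Non-abelian Orbifold without Orientifolds}\label{sec:nogo}

We show that the class (\ref{obs}) can be non-zero in an actual RCFT. The
model is arranged so that no other identification of left and right movers
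removes the obstruction.

\subsection{The Model}

Let $G=\langle r,s\,|\,r^8=s^2=1,\ srs=r^{-1}\rangle$, and let $\varphi$ be
the automorphism
\begin{equation}
\varphi(r)=r^5,\qquad\varphi(s)=rs .
\end{equation}
This is a classical example of the obstruction to group extensions of
\cite{EM}. It was applied to anyon symmetries in \cite{FV}. The square
$\varphi^2$ is conjugation by $r^3$, or equally by $r^7$, and $\varphi$
exchanges these two elements. We need the following consequence.

\medskip\noindent
$(*)$ {\it If $G$ is normal in $\widetilde G$ and $t\in\widetilde G$ acts on
$G$ as $\varphi$, then no element of $Gt^2$ is central in $\widetilde G$.}

\medskip\noindent
Indeed, the only elements of $Gt^2$ that commute with $G$ are $r^{-3}t^2$ and
$r^{-7}t^2$, and conjugation by $t$ exchanges them.

Let $W$ be the product of two copies of the level one $E_8$ algebra. The
group $G$ acts on the first copy through
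$G\subset SO(3)\subset SU(3)\subset E_8$. It acts on the second through a
homomorphism $G\to\Z_2\subset E_8$ that is non-trivial on $r$ and trivial on
$s$. Let $\psi$ be the character of $G$ on the currents of $W$. The first
copy contributes $y^2+54y+77$, where $y$ is the trace in $SO(3)$. We have
$y=1\pm\sqrt2$ for $r$ and $r^3$, and $y=-1$ for $s$ and $rs$. Hence
\begin{equation}\label{psi}
\psi(r)\neq\psi(r^3),\qquad\psi(s)\neq\psi(rs).
\end{equation}
An automorphism $r\mapsto r^p$, $s\mapsto r^qs$ is inner exactly when
$p=\pm1$ mod 8 and $q$ is even. By (\ref{psi}), only inner automorphisms
preserve $\psi$.

Take $V=W^{\otimes n}$ with the diagonal action of $G$, where $n$ is a large
multiple of 16, and put $\cA=V^G$. This algebra is rational because $G$ is
solvable \cite{CM}. Its category $\cC$ is the double of $G$ twisted by a
class in $H^3(G,U(1))$, and this class is additive under tensor products
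\cite{DNR}. Since $16H^3(G,U(1))=0$, the double is untwisted, and $\varphi$
induces a braided autoequivalence $F$ of it. Our model is the RCFT defined
by $F$. It is the orbifold of $V\otimes\overline V$ in which $h\in G$ acts as
$(h,\varphi(h))$.

\subsection{Parity Symmetries}

Since $\varphi^2$ is inner, $F^2\cong1$ and the partition function is
symmetric. The group of simple currents is the product of the center of $G$
and its character group, so that $\sG\cong\Z_2^3$. Theorem~2 gives eight
parities, whose squares belong to $\sG$.

Suppose that the model has an involutive parity of any kind. The
identification of left and right movers that it defines differs from ours by
an automorphism $\omega$ of $\cA$. By Theorem~2, applied to
$F'=F\omega_*$, there is an invertible $x\in\cC_2$ fixed by $F'$.

We first determine how $F'$ acts on the subcategory $\Rep G\subset\cC$
generated by $V$. The lowest weights of its simple objects are bounded
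independently of $n$, because every representation of $G$ already occurs in
$W$. All other simple objects lie in twisted sectors of $V$, whose lowest
weights are positive multiples of $n$. As $\omega_*$ preserves graded
dimensions, it preserves $\Rep G$ for large $n$. A braided autoequivalence of
$\Rep G$ comes from an automorphism of $G$. The one given by $\omega_*$
preserves the multiplicities at weight one, hence preserves $n\psi$, and so
is inner. Thus $F'$ acts on $\Rep G$ as $\varphi$ does.

The equivariantization of $\Rep G$ is then a subcategory
$\Rep\widetilde G\subset\cD$. Here $\widetilde G/G=\Z_N$, and a lift $t$ of
the generator can be chosen to act on $G$ as $\varphi$. Lift $x$ to an
invertible object of $\cD$. Monodromy with it is a tensor automorphism of the
identity functor of $\Rep\widetilde G$, that is, a central element of
$\widetilde G$. On $\Rep\Z_N$ this monodromy measures the grade of $x$, so
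the element lies in $Gt^{\pm2}$. This contradicts $(*)$, and we have proved
the following.

\medskip\noindent
{\bf Theorem 3.} {\it The model has eight parity symmetries of order four,
whose squares fix all holomorphic and antiholomorphic fields. It has no
involutive parity, and therefore no orientifold.}

\medskip
The eight parities nevertheless have crosscap states, given by (\ref{Gx}).
They lie in twisted sectors of the closed string.

\section{B-parities}\label{sec:B}

The B-parities of the charge conjugation theory are obtained by taking $F$ to
be the mirror automorphism. In both examples below $N=2$, the sector $\cC_1$
consists of twisted representations of $\cA$, and $x$ is an ordinary simple
current.

\subsection{Rational $U(1)$}

For $U(1)_k$ there are two twisted representations $\alpha=\pm$, both of
weight $1/16$. The self-conjugate representations are $a=0,k$, and
$\sS_{\pm,0}=1/\sqrt2$, $\sS_{\pm,k}=\pm1/\sqrt2$. The sum in (\ref{Gx}) thus
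vanishes unless $i=x$. Up to a phase,
\begin{equation}
|\sC_{P_x}\rangle=(2k)^{1/4}\,|\sC,x\kk_B,\qquad x\in\Z_{2k}.
\end{equation}
By (\ref{square}) only $x=0,k$ are involutive. These are the $2k$ states found
by mirror symmetry in \cite{BH}.

\subsection{$SU(2n+1)_k$}

For $k\geq3$ the fundamental representation and its conjugate are not in the
same simple current orbit. The mirror of the model is then not a simple
current orbifold, and the method of \cite{BH} does not apply.

\subsubsection*{\it Modular Matrices}

Put $\ell=k+2n+1$. A self-conjugate weight, shifted by the Weyl vector, has
the form $(a_1,\dots,a_n,0,-a_n,\dots,-a_1)$ with integers
$\ell/2>a_1>\dots>a_n>0$. The vacuum is $a^0=(n,\dots,1)$, and
$h_a=(|a|^2-|a^0|^2)/\ell$. The twisted representations are labelled by
sequences $y$ in the same range. Their ground states carry the $so(2n+1)$
representation with shifted weight $(\ell/2-y_n,\dots,\ell/2-y_1)$. The
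twisted modular data are \cite{BFS,GG,DM}
\begin{gather}
\sS_{ya}=(-1)^{\frac{n(n-1)}2}\det\bigl(s_{y_ra_t}\bigr),\qquad
s_{pq}=\frac2{\sqrt\ell}\sin\frac{2\pi pq}{\ell},\\
h_y=\frac1{4\ell}\sum_r\Bigl(\frac\ell2-y_r\Bigr)^2+\text{const}.
\end{gather}
See also \cite{AGK} for the crossed category in Chern--Simons theory. Up to a
constant phase, $\theta_y^{-2}=\prod_r(-1)^{y_r}\e^{-\pi iy_r^2/\ell}$.

\subsubsection*{\it The Crosscap States}

We start from the Gauss sum
\[
\sum_{p\ {\rm mod}\ \ell}(-1)^p\,\e^{-\pi ip^2/\ell+2\pi ipv/\ell}
=\sqrt\ell\;\e^{\pi i(\ell-1)/4}(-1)^v\e^{\pi iv^2/\ell},\qquad v\in\Z .
\]
Taking the difference of the cases $v=q-q'$ and $v=q+q'$ gives
\[
\sum_{0<p<\ell/2}s_{q'p}\,(-1)^p\e^{-\pi ip^2/\ell}\,s_{pq}
=\e^{\pi i(\ell-3)/4}(-1)^{q+q'}\e^{\pi i(q^2+q'^2)/\ell}\,s_{q'q}.
\]
By the Cauchy--Binet formula, the sum over $y$ in (\ref{Gx}) is a determinant
of such sums. Up to a constant phase it equals
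$(-1)^{\sum a_r}\e^{\pi ih_a}\,\sS_{y=a^0,\,a}$.
The Weyl denominator formulae read
\begin{align*}
\sS_{y=a^0,\,a}&=\ell^{-n/2}\,\Delta\prod_r2\sin\frac{2\pi a_r}\ell,\\
S_{0a}&=\frac{\ell^{-n}\,\Delta^2}{\sqrt{2n+1}}
\prod_r2\sin\frac{2\pi a_r}\ell\Bigl(2\sin\frac{\pi a_r}\ell\Bigr)^2,
\end{align*}
with $\Delta=\prod_{r<t}4\sin\frac{\pi(a_r-a_t)}\ell\sin\frac{\pi(a_r+a_t)}\ell$.
The factor $\Delta$ cancels in the crosscap coefficient. In the basis in
which the boundary coefficients are (\ref{wB}), we find
\begin{equation}\label{SU}
|\sC_{P_x}\rangle=(2n+1)^{1/4}\sum_a\,\prod_{r=1}^n
\Bigl[(-1)^{a_r}\sqrt{\cot\frac{\pi a_r}{\ell}}\,\Bigr]\,
\e^{-\pi i(L_0-h_a)}\,|\sB,xa\kk_B
\end{equation}
up to an overall phase, for each $x\in\Z_{2n+1}$. By Theorem~2 these are all
the B-parities, and $P_x^2=\bar x^2$. There is exactly one B-type
orientifold, $x=1$, and its tension is
\begin{equation}
(2n+1)^{1/4}\prod_{r=1}^n\sqrt{\cot\frac{\pi r}{k+2n+1}}
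\end{equation}
up to sign. As a check, at level one the product of cotangents equals 1, and
(\ref{CC}) gives $K_j=1$ for all $2n+1$ representations.

\appendix

\section{Conventions}\label{app:conv}

We use $\theta_{UV}=c_{V,U}c_{U,V}(\theta_U\otimes\theta_V)$ and the duality
maps $\ev_U:U\bar U\to\one$ and $\coev_U:\one\to\bar UU$. For simple $k$,
\begin{equation}\label{curl}
\ev_{\bar k}c_{k,\bar k}=\theta_k^{-1}\ev_k,\qquad
c_{\bar k,k}\coev_k=\theta_k^{-1}\coev_{\bar k}.
\end{equation}
A partial trace of $c_{k,k}$ gives $\theta_k$, and
\begin{equation}\label{hopf}
\Tr(b_{l,k}b_{k,l})=\Tr(c_{l,\bar k}c_{\bar k,l})=S_{kl}/S_{00}.
\end{equation}
As in \cite{BH}, $\chi_j(-1/\tau)=\sum_i\chi_i(\tau)S_{ij}$ and
$STS=T^{-1}ST^{-1}$. The characters
$\widehat\chi_i(\tau)=T_i^{-1/2}\chi_i(\tau+\frac12)$ transform under
$\tau\to-1/4\tau$ with $P=T^{1/2}ST^2ST^{1/2}$, where
$T_i^{1/2}=\e^{\pi i(h_i-\cc/24)}$. The crosscap Ishibashi states are
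$|\sC,ip\kk=\e^{\pm\pi i(L_0-h_i)}|\sB,ip\kk$. Their overlaps with $q^{H_c}$
inserted are $\chi_i$ between two states of the same kind and
$\widehat\chi_i$ between states of different kinds, with argument $2\tau$ for
$q=\e^{2\pi i\tau}$.

\section{Proof of the Trace Identities}\label{app:traces}

For $u:U\to A$, let $L_u:UA\to A$ and $R_u:AU\to A$ be left and right
multiplication. Equation (\ref{anti}) says that
\begin{equation}\label{LR}
\sigma L_u=R_{\sigma u}\,b_{U,A}(1\otimes\sigma),\qquad
\sigma R_u=L_{\sigma u}\,b_{A,U}(\sigma\otimes1).
\end{equation}
Note that $\Tr(\sigma L_{e_\beta})$ equals $w_\beta$ if $g\beta=\beta$, and
vanishes otherwise.

\subsection{The M\"obius Identity}

The reduction to a Hopf link follows the idea of the categorical proofs of
Bantay's formula \cite{Ban,NS}. For $v:k\to A$ put
$\hat L_v=(1_{\bar k}\otimes L_v)(\coev_k\otimes1):A\to\bar kA$.
Fix a $g$-invariant $\alpha$, let $y^s=\sigma^{-2}v^s=\theta_kg^{-1}v^s$, and
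consider
\[
X=\sum_{\beta,s}\Tr\bigl(\sigma L_{y^s}\hat L_{v_s}\bigr).
\]
The map $L_{y^s}\hat L_{v_s}$ is left multiplication by
$(y^s\cdot v_s)\coev_k$, which vanishes unless $g\beta=\beta$. By
(\ref{dual}), its sum over $s$ is $\theta_ke_\beta$ times the trace of
$g^{-1}$ on $\Hom(\bar k,A_{\beta\alpha})$. Since $g$ preserves the pairing,
this trace is $n^k_{\alpha\beta}$. Hence
\begin{equation}\label{X1}
X=\theta_k\sum_\beta n^k_{\alpha\beta}w_\beta .
\end{equation}

Alternatively, we can carry $y$ twice around the trace. Associativity gives
$\hat L_vR_u=(1\otimes R_u)(\hat L_v\otimes1)$. Together with (\ref{LR}) and
cyclicity, this yields
\begin{align*}
\Tr(\sigma L_y\hat L_v)
&=\Tr_{\bar kA}\bigl(\hat L_vR_{\sigma y}\,b_{\bar k,A}(1\otimes\sigma)\bigr)\\
&=\Tr_{\bar kA\bar k}\bigl((\hat L_v\otimes1)\,b_{\bar k,A}
   (1\otimes\sigma R_{\sigma y})\bigr)\\
&=\Tr_{\bar kA\bar k}\bigl((\hat L_vL_{\sigma^2y}\otimes1)\,
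   c_2^{-1}c_1^{-1}c_2^{-1}(1\otimes\sigma\otimes1)\bigr).
\end{align*}
The last relation in (\ref{dual}) gives
$\sum\hat L_{v_s}L_{v^s}=1_{\bar k}\otimes L_{e_\alpha}$. Now write the braid
as $c_1^{-1}c_2^{-1}c_1^{-1}$ and close the third strand. This produces a
factor $\theta_k^{-1}$ and leaves the Hopf link $c_1^{-2}$ of $\bar k$ with
$A$. By (\ref{hopf}),
\[
X=\theta_k^{-1}\sum_l\mu^l_\alpha\,S^*_{kl}/S_{00}.
\]
Comparison with (\ref{X1}) proves (\ref{MI}).

\subsection{The Klein Bottle Identity}

Put $\ts=\sigma\theta$. It obeys (\ref{anti}) with $c$ in place of $b$.
For $u:U\to A$ let $L'_u=R_u\,c_{U,A}$, so that
$\ts L_u=L'_{\ts u}(1\otimes\ts)$.

We first show that
\begin{equation}\label{conj}
\Tr(\ts\,|A_{P\alpha,\alpha})=w_\alpha^* .
\end{equation}
Apply $\sigma$ to the first relation in (\ref{dual}), with $\beta=P\alpha$.
By (\ref{curl}) we get
$(\sigma v_t\cdot\ts v^s)\coev_{\bar k}=\delta^s_te_\alpha$. Compare this with
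the second relation, using $d_{P\alpha}=d_\alpha$. We see that $\ts$ on
$\Hom(\bar k,A_{P\alpha,\alpha})$ is the inverse transpose of $\sigma$ on
$\Hom(k,A_{\alpha,P\alpha})$. Unitarity then gives (\ref{conj}).

Next, take the bases (\ref{dual}) for $k=l$ and define
\[
D_l=\sum_{\alpha,\beta,s}L_{v_s}(1_l\otimes L'_{v^s})(\coev_{\bar l}\otimes1):
\ A\to A .
\]
This map annihilates the off-diagonal components of $A$. We evaluate
$\Tr(\ts D_l)$ in two ways.

For $\phi\in Z_{ij}$, locality gives
$(\phi\cdot v^s)\,c_{\bar l,ij}=(v^s\cdot\phi)\,c_1^2$. The sum over
$v_s\cdot v^s$ then closes the line $l$ around $i$, and so
$D_l\phi=(S_{li}/S_{0i})\phi$. By (\ref{K}) we also have
$\ts\phi=\theta_j(\cK\phi)\,c_{i,j}$. In the decomposition (O2) only $i=j$
contributes to the trace, and $\Tr c_{j,j}=\theta_jd_j$. Therefore
\begin{equation}\label{Y1}
\Tr(\ts D_l)=\sum_jK_j\,\theta_j^2\,S_{lj}/S_{00}.
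\end{equation}

On the other hand, we can move $\ts$ past $L_{v_s}$, use cyclicity, and close
the strand $l$. This gives
\[
\Tr(\ts D_l)=\sum_{\alpha,\beta,s}
\Tr\bigl(L'_{v^s}(1_{\bar l}\otimes L'_{\ts v_s})(\coev_l\otimes1)\,\ts\bigr).
\]
By associativity and (\ref{curl}), the operator in front of the last $\ts$ is
right multiplication by
\[
(\ts v_s\cdot v^s)\,c_{\bar l,l}\coev_l=(\sigma v_s\cdot v^s)\coev_{\bar l}.
\]
This vanishes unless $\beta=P\alpha$ and $P\beta=\alpha$. In that case its sum
over $s$ is $\mu_\alpha^le_\alpha$. Finally,
$\Tr(R_{e_\alpha}\ts)=w_\alpha^*$ by (\ref{conj}). Thus
$\Tr(\ts D_l)=\sum_\alpha\mu^l_\alpha w_\alpha^*$, and comparison with
(\ref{Y1}) proves (\ref{KI}).

\section{Computations in the Crossed Category}\label{app:crossed}

\subsection{The Rotation}

Let $U\in\cC$ and $X,Y\in\cE$. A morphism $u:U\to XY$ corresponds by duality
to $u':\bar XU\to Y$. We define $\rho_Xu:U\to YX$ to be the morphism that
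corresponds to $u'c_{U,\bar X}:U\bar X\to Y$. Rotations of this kind underlie
the generalized Frobenius--Schur indicators of \cite{NS}. The map is natural
in $X$ and $Y$. The hexagon identity gives $\rho_{XX'}=\rho_{X'}\rho_X$, and
by (\ref{curl}) a complete rotation, $Y=\one$, is composition with
$\theta_U^{-1}$. If $X$ is simple and has a lift to $\cD$, the same two
identities give
\begin{equation}\label{rhoD}
\rho_Xu=\theta_X^{-1}\,b_{X,Y}\,u .
\end{equation}

Take $u:U\to\alpha\bar\beta$ and $v:V\to\beta\bar\gamma$, so that
$(u\cdot v)'=v'(u'\otimes1)$. The product $\rho v\cdot\rho u$ in $A'$
corresponds to
\[
v'c_{V,\bar\beta}\,(1\otimes u'c_{U,\bar\alpha})
=v'(u'\otimes1)\,c_{V,\bar\alpha U}(1\otimes c_{U,\bar\alpha})
=(u\cdot v)'\,c_{UV,\bar\alpha}\,(c_{V,U}\otimes1).
\]
Hence $\rho v\cdot\rho u=\rho(u\cdot v)\,c_{V,U}$, which is (\ref{anti}).

\subsection{The Square of $P_x$}

The morphism $\sigma u:U\to(\bar\beta x)(\bar x\alpha)$ is $\rho_\alpha u$
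with $x\bar x$ inserted. To apply $\sigma$ again, we act with
$\rho_{\bar\beta x}=\rho_x\rho_{\bar\beta}$ and insert $x\bar x$ once more.
The map $\rho_{\bar\beta}$ completes a rotation, so it gives
$\coev_{\bar x}\otimes\,u\theta_U^{-1}$. The map $\rho_x$ then carries $U$
across $\bar x$. View $u$ as a morphism $U\beta\to\alpha$. The result is
\begin{equation}\label{gu}
gu=\sigma^2\theta u=(1_{\bar x}\otimes u\otimes1_x)
(c_{U,\bar x}\otimes1_{\beta x}):\ U\bar x\beta x\to\bar x\alpha x ,
\end{equation}
which is the module functor used in (\ref{square}).

\subsection{The Weights}

We have $A_{\alpha,P\alpha}=\alpha\bar x\alpha$. On this object $\sigma$ is
$\rho_\alpha$ followed by the identification $c_{\bar x,\alpha}\otimes1$.
By (\ref{rhoD}),
\begin{equation}\label{sig}
\sigma=\theta_\alpha^{-1}(c_{\bar x,\alpha}\otimes1)
(1_{\bar x}\otimes b_{\alpha,\alpha})(c_{\bar x,\alpha}\otimes1)^{-1}.
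\end{equation}
Since $\Tr b_{\alpha,\alpha}=d_\alpha\theta_\alpha^{-1}$, we get
$w_\alpha=d_\alpha\theta_\alpha^{-2}$.

Suppose now that $x$ has a lift, and rephase by
$\lambda_\alpha=\theta_x^{-1/2}M_\alpha$. The identification becomes
$\theta_x^{-1/2}b_{\bar x,\alpha}$. This is natural in $\alpha\in\cE$ and
compatible with $c_{U,\bar x}$, so (\ref{gu}) becomes $g=1$. On a simple
summand $Y\subset\alpha\alpha$ in $\cD$, the square of
$\lambda_\alpha\sigma$ is $\lambda_\alpha^2/\theta_Y$. The twist on the same
summand of $A_{\alpha,P\alpha}$ is
$\theta_{\bar xY}=\theta_x\theta_YM_\alpha^{-2}$. Their product is 1, so $P$
is an involution on $\cH_{\alpha,P\alpha}$.

\subsection{The Twisted Boundary States}

Let $a=\bar xi$ be fixed by $F$, and choose a lift. For $X\in\cC_1$ and
$t:X\bar x\to\bar xX$, define
\[
H(X,t)=\Tr_{Xa}\bigl(b_{a,X}\,(1_{\bar x}\otimes b_{X,i})(t\otimes1_i)\bigr).
\]
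Both braidings are natural in $X$. Thus $H$ is the sum of the contributions
of the diagonal blocks of $t$ in any decomposition of $X$. By definition,
$H(\alpha,b_{\alpha,\bar x})=\sS_{\alpha a}/S_{00}$.

Take $X=k\beta$ and $t=(c_{k,\bar x}\otimes1)(1\otimes b_{\beta,\bar x})$.
With our identification, (\ref{gu}) says that
$(1\otimes u)\,t=b_{\alpha,\bar x}(gu\otimes1)$ for $u:k\beta\to\alpha$. The
diagonal blocks of type $\alpha$ therefore add up to
$n^k_{\alpha\beta}\,b_{\alpha,\bar x}$. On the other hand, in $H(k\beta,t)$
the two crossings of $k$ with $\bar x$ cancel. The loop $k$ then encircles
only $i$ and contributes $S_{ki}/S_{0i}$. We conclude that
\[
\sum_\alpha n^k_{\alpha\beta}\,\sS_{\alpha a}
=\frac{S_{ki}}{S_{0i}}\,\sS_{\beta a}.
\]
By the unitarity in (E2), this is (\ref{ann}) with
$B_{\alpha i}=\sS_{\alpha,\bar xi}/\sqrt{S_{0i}}$. The relation (\ref{ann})
fixes $B$ up to the phases of the Ishibashi states, so (\ref{wB}) follows.
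For $x=\one$ this is the known twisted Verlinde formula \cite{BFS,Des}.

\begin{thebibliography}{99}\small
\bibitem{PSS} G.~Pradisi, A.~Sagnotti and Ya.~S.~Stanev, ``Planar duality in $SU(2)$ WZW models,'' hep-th/9503207; ``The open descendants of non-diagonal $SU(2)$ WZW models,'' hep-th/9506014.
\bibitem{HSS} L.~R.~Huiszoon, A.~N.~Schellekens and N.~Sousa, ``Klein bottles and simple currents,'' hep-th/9909114.
\bibitem{FHSSW} J.~Fuchs, L.~R.~Huiszoon, A.~N.~Schellekens, C.~Schweigert and J.~Walcher, ``Boundaries, crosscaps and simple currents,'' hep-th/0007174.
\bibitem{BH} I.~Brunner and K.~Hori, ``Notes on orientifolds of rational conformal field theories,'' hep-th/0208141.
\bibitem{HuSc} L.~Huiszoon and K.~Schalm, ``BPS orientifold planes from crosscap states in Calabi--Yau compactifications,'' hep-th/0306091.
\bibitem{ScSo} A.~N.~Schellekens and N.~Sousa, ``Open descendants of $U(2N)$ orbifolds at rational radii,'' hep-th/0009100.
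\bibitem{SoSc} N.~Sousa and A.~N.~Schellekens, ``Orientation matters for NIMreps,'' hep-th/0210014.
\bibitem{FRS2} J.~Fuchs, I.~Runkel and C.~Schweigert, ``TFT construction of RCFT correlators II: Unoriented world sheets,'' hep-th/0306164.
\bibitem{HKKL} W.~Harada, J.~Kaidi, Y.~Kusuki and Y.~Liu, ``New crosscap states,'' arXiv:2508.18357.
\bibitem{OT} I.~Orii and Y.~Tachikawa, ``M\"obius fusion algebra,'' arXiv:2611.29234.
\bibitem{FRS1} J.~Fuchs, I.~Runkel and C.~Schweigert, ``TFT construction of RCFT correlators I: Partition functions,'' hep-th/0204148.
\bibitem{Sch} G.~Schaumann, ``Traces on module categories over fusion categories,'' arXiv:1206.5716.
\bibitem{KR} L.~Kong and I.~Runkel, ``Morita classes of algebras in modular tensor categories,'' arXiv:0708.1897.
\bibitem{FFRS} J.~Fr\"ohlich, J.~Fuchs, I.~Runkel and C.~Schweigert, ``Duality and defects in rational conformal field theory,'' hep-th/0607247.
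\bibitem{Shi} K.~Shimizu, ``Further results on the structure of (co)ends in finite abelian categories,'' arXiv:1801.02493.
\bibitem{DKR} A.~Davydov, L.~Kong and I.~Runkel, ``Invertible defects and isomorphisms of rational CFTs,'' arXiv:1004.4725.
\bibitem{MS} G.~Moore and N.~Seiberg, ``Naturality in conformal field theory,'' Nucl.\ Phys.\ B313 (1989) 16.
\bibitem{DNO} A.~Davydov, D.~Nikshych and V.~Ostrik, ``On the structure of the Witt group of braided fusion categories,'' arXiv:1109.5558.
\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, ``Fusion categories and homotopy theory,'' arXiv:0909.3140.
\bibitem{Kir} A.~Kirillov, Jr., ``On $G$-equivariant modular categories,'' math/0401119.
\bibitem{BBCW} M.~Barkeshli, P.~Bonderson, M.~Cheng and Z.~Wang, ``Symmetry fractionalization, defects, and gauging of topological phases,'' arXiv:1410.4540.
\bibitem{CGPW} S.~X.~Cui, C.~Galindo, J.~Y.~Plavnik and Z.~Wang, ``On gauging symmetry of modular categories,'' arXiv:1510.03475.
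\bibitem{Des} T.~Deshpande, ``On twisted Verlinde formulae for modular categories,'' arXiv:1811.08447.
\bibitem{EM} S.~Eilenberg and S.~Mac~Lane, ``Cohomology theory in abstract groups II,'' Ann.\ Math.\ 48 (1947) 326.
\bibitem{FV} L.~Fidkowski and A.~Vishwanath, ``Realizing anomalous anyonic symmetries at the surfaces of 3d gauge theories,'' arXiv:1511.01502.
\bibitem{CM} S.~Carnahan and M.~Miyamoto, ``Regularity of fixed-point vertex operator subalgebras,'' arXiv:1603.05645.
\bibitem{DNR} C.~Dong, S.-H.~Ng and L.~Ren, ``Orbifolds and minimal modular extensions,'' arXiv:2108.05225.
\bibitem{BFS} L.~Birke, J.~Fuchs and C.~Schweigert, ``Symmetry breaking boundary conditions and WZW orbifolds,'' hep-th/9905038.
\bibitem{GG} M.~R.~Gaberdiel and T.~Gannon, ``Boundary states for WZW models,'' hep-th/0202067.
\bibitem{DM} T.~Deshpande and S.~Mukhopadhyay, ``Crossed modular categories and the Verlinde formula for twisted conformal blocks,'' arXiv:1909.10799.
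\bibitem{AGK} F.~Ambrosino, J.~Gomis and S.~Rajalingam Kannagi, ``Monodromy defects in Chern--Simons theory and holography,'' arXiv:2607.06669.
\bibitem{Ban} P.~Bantay, ``The Frobenius--Schur indicator in conformal field theory,'' hep-th/9610192.
\bibitem{NS} S.-H.~Ng and P.~Schauenburg, ``Frobenius--Schur indicators and exponents of spherical categories,'' math/0601012; ``Congruence subgroups and generalized Frobenius--Schur indicators,'' arXiv:0806.2493.
\end{thebibliography}

\end{document}
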